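\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\FF{{\mathbb F}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\fz{{\mathfrak z}}
\def\fe{{\mathfrak e}}
\def\bt{{\mathbf t}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\vp{\varphi}
\def\dv{\operatorname{div}}
\def\Re{\operatorname{Re}}

\title[Contact angle hysteresis]{Contact angle hysteresis for the Navier--Stokes equations: well-posedness and singular limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35R35, 76D45; Secondary: 35Q30, 35B25, 47H05.}
\keywords{Contact angle hysteresis, stick--slip motion, free boundary problem, singular limits, maximal regularity.}

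\begin{document}

\begin{abstract}
We prove local well-posedness for planar one- and two-phase Navier--Stokes flow with surface tension and contact angle hysteresis. The relation between the contact angle and the speed of the contact point may be any maximal monotone graph, and the data may be large. The existence time and the bounds do not depend on the graph, and the solutions converge strongly whenever the graphs converge. This justifies five singular limits, among them the passage to rate-independent stick--slip motion. The proofs rest on maximal regularity estimates that are uniform over all monotone laws.
\end{abstract}

\maketitle

\section{Introduction}

We study the free boundary problem
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho(\partial_tu+u\cdot\nabla u)-\dv S=\rho\mathbf g,\quad \dv u=0 &&\text{in }\Omega_\pm(t),\\
&[\![u]\!]=0,\quad [\![S]\!]n_\Gamma+\sigma\partial_\Gamma\bt=0,\quad V_\Gamma=u\cdot n_\Gamma&&\text{on }\Gamma(t),\\
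&u\cdot n=0,\quad (Sn)_{\rm tan}+\kappa u=0&&\text{on }\partial\Omega,\\
&-\sigma\cos\theta_i\in\beta_i(V_i)&&\text{at }p_i(t),\ i=1,2,\\
&(u,\Gamma)(0)=(u_0,\Gamma_0),
\end{aligned}\right.
\end{equation}
for two viscous fluids whose interface touches the wall of their container. The container $\Omega\subset\R^2$ is bounded, smooth and simply connected. The interface $\Gamma(t)$ is an arc with end points $p_1(t),p_2(t)\in\partial\Omega$, and it separates the liquid $\Omega_+(t)$ from the second fluid $\Omega_-(t)$. Its unit tangent is $\bt$, its unit normal $n_\Gamma$ points into $\Omega_-$, its normal velocity is $V_\Gamma$, and $\partial_\Gamma$ is the derivative with respect to arc length. The bracket denotes the value in $\Omega_-$ minus the value in $\Omega_+$. Further, $S=2\mu Du-\pi I$ is the stress, $\sigma>0$ is the surface tension and $\mathbf g\in\R^2$ is gravity. Density, viscosity and slip coefficient take constant values $\rho_\pm,\mu_\pm>0$ and $\kappa_\pm\ge0$ in the two phases. We also admit the one-phase problem $\rho_-=\mu_-=\kappa_-=0$. In that case velocity fields that agree on $\Omega_+$ are identified.

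Our subject is the fourth line of \eqref{NS}. Here $\theta_i\in(0,\pi)$ is the contact angle, measured in the liquid. If $e_i$ is the unit tangent of the wall at $p_i$ that points away from the liquid, then $V_i=u(p_i)\cdot e_i$ is the speed at which the contact point advances. On a real wall a contact point does not advance before the angle has reached a value $\theta_a$, and does not recede before it has dropped to a value $\theta_r<\theta_a$; see \cite{Du}. This is contact angle hysteresis. The standard law is
\begin{equation}\label{law}
\beta(V)=\begin{cases}\delta V-\sigma\cos\theta_a,&V>0,\\
[-\sigma\cos\theta_r,\,-\sigma\cos\theta_a],&V=0,\\
\delta V-\sigma\cos\theta_r,&V<0,\end{cases}
\end{equation}
with a friction coefficient $\delta\ge0$. It cannot be linearized at a transition between sticking and slipping, and the times of these transitions are unknown. We allow $\beta_1,\beta_2$ to be arbitrary maximal monotone graphs in $\R\times\R$. We write $\beta^n\to\beta$ if each point of the graph $\beta$ is a limit of points of $\beta^n$. This notion covers the following singular limits:
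\begin{itemize}
\item[(1)] $\delta\to0$ with $\theta_r<\theta_a$ fixed, which gives rate-independent hysteresis;
\item[(2)] $\theta_r,\theta_a\to\theta_Y$ with $\delta>0$ fixed, which gives the law of Ren and E \cite{RE};
\item[(3)] $\theta_r,\theta_a\to\theta_Y$ and $\delta\to0$, which gives Young's law $\theta_i=\theta_Y$;
\item[(4)] $\delta\to\infty$, which gives a pinned contact point, $\beta=\{0\}\times\R$;
\item[(5)] the removal of a monotone regularization of the jump in \eqref{law}.
\end{itemize}

For $0<s<1/2$ let $X^s$ be the set of pairs $(u,\Gamma)$ with the following properties. The field $u\in H^{1+s}(\Omega)$ is solenoidal and tangent to $\partial\Omega$. The curve $\Gamma$ is a simple arc with a regular parametrization $\mathbf r\in H^{3/2+s}(0,1)$, its interior lies in $\Omega$, and it meets $\partial\Omega$ transversally at both ends. We measure distances in $X^s$ by the norms of $u$ and $\mathbf r$. Since $u$ is continuous and $\Gamma$ is of class $C^1$, the numbers $V_i$ and $\theta_i$ are well defined.

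A \emph{solution} of \eqref{NS} is a map $(u,\Gamma)\in C([0,T];X^s)$, for some $s>0$, that takes the initial value, satisfies the contact law at every time, and satisfies
\begin{align}
\frac{d}{dt}\int_{\Omega_+(t)}\zeta&=\int_{\Omega_+(t)}(\partial_t\zeta+u\cdot\nabla\zeta),\label{kin}\\
\frac{d}{dt}\int_\Omega\rho u\cdot v&=\int_\Omega\big(\rho u\cdot(\partial_tv+u\cdot\nabla v)+\rho\mathbf g\cdot v-2\mu Du:Dv\big)\label{mom}\\
&\qquad-\int_{\partial\Omega}\kappa u\cdot v+\sigma\langle\partial_\Gamma\bt,v\rangle_{\Gamma(t)}.\notag
\end{align}
Here $\zeta$ and $v$ are smooth on $[0,T]\times\overline\Omega$, and $v$ is solenoidal and tangent to the wall. The last bracket is the duality between $H^{s-1/2}(\Gamma)$ and $H^{1/2-s}(\Gamma)$.

The first theorem gives well-posedness with constants that do not see the contact law.

\begin{theorem}\label{main}
Let $0<s_0<1/2$ and $(u^\flat,\Gamma^\flat)\in X^{s_0}$. There are $s\in(0,s_0)$, $T,M>0$ and a neighbourhood $\mathcal U$ of $(u^\flat,\Gamma^\flat)$ in $X^{s_0}$ with the following property. For all $(u_0,\Gamma_0)\in\mathcal U$ and all maximal monotone graphs $\beta_1,\beta_2$ such that
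\begin{equation}\label{comp}
-\sigma\cos\theta_i(0)\in\beta_i(V_i(0)),\qquad i=1,2,
\end{equation}
problem \eqref{NS} has exactly one solution on $[0,T]$. It satisfies
\begin{equation}\label{bound}
\|(u,\mathbf r)\|_{C^s([0,T];H^{1+s}\times H^{3/2+s})}+\|(\theta_i,V_i)\|_{C^s([0,T])}\le M .
\end{equation}
\end{theorem}

The second theorem treats the singular limits.

\begin{theorem}\label{conv}
Let $s,T,M,\mathcal U$ be as in Theorem~\ref{main}, and let all data below belong to $\mathcal U$ and satisfy \eqref{comp} for their respective laws.
\begin{itemize}
\item[(a)] If $\beta_i^n\to\beta_i$ and $(u_0^n,\Gamma_0^n)\to(u_0,\Gamma_0)$ in $X^{s_0}$, then
\[
(u^n,\Gamma^n)\to(u,\Gamma)\quad\text{in }C([0,T];X^s).
\]
In particular, contact angles and speeds converge uniformly.
\item[(b)] Let $(u,\Gamma)$ and $(u',\Gamma')$ have the same data and the laws $\beta_i$ and $\beta_i'$. Suppose that each point of $\beta_i\cap([-M,M]\times[-\sigma,\sigma])$ lies within distance $\Delta\le1$ of $\beta_i'$. Then, with $C$ independent of the laws,
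\[
\int_0^T\big(\|u-u'\|_{L^2(\Omega)}^2+\operatorname{dist}_{\rm Hausdorff}(\Gamma,\Gamma')^2\big)\,dt\le C\Delta .
\]
\end{itemize}
\end{theorem}

\begin{remark}
(a) Condition \eqref{comp} is necessary. A fluid at rest with angles in $[\theta_r,\theta_a]$ satisfies it for \eqref{law} and every $\delta$. For such data Theorem~\ref{conv}(b) gives errors of order $\delta^{1/2}$ in limit (1) and $\delta^{-1/2}$ in limit (4).

(b) Under the law \eqref{law} a contact point has to stick before it can turn round. Indeed, if $V_i$ has opposite signs at two times, then in between $\theta_i$ crosses the interval $(\theta_r,\theta_a)$, where $V_i=0$. By \eqref{bound} the point rests for a time of at least $((\theta_a-\theta_r)/M)^{1/s}$. So the number of reversals in $[0,T]$ is bounded, uniformly in $\delta$.

(c) The contact law holds pointwise, and the momentum balance holds in the weak form \eqref{mom}. We do not prove higher regularity. Obstructions to smoothness at a moving contact point are discussed in \cite{FKB}. The theorems are planar and local in time.
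\end{remark}

Well-posedness for a contact angle of $90^\circ$ is treated in \cite{Sch,Wi,Wa}. Gnann, Kn\"upfer, Lam, Masmoudi and Sauer \cite{GKLMS} consider Stokes flow in a wedge with a fixed contact angle. The closest earlier work is the theory of dynamic angles begun by Guo and Tice \cite{GT18,GT24}. It yields global solutions near equilibrium for planar vessels \cite{GTWYZ} and drops \cite{TW,Ya}, and it has recently been carried to three dimensions \cite{GTY}. These solutions are more regular than ours. The theory, however, linearizes a smooth invertible relation between angle and speed, which excludes \eqref{law}. Hysteresis has been analysed for quasistatic drops, where the flow is neglected \cite{DGO,AD}. To our knowledge, existence and uniqueness for a viscous flow with hysteresis had remained open, even for small data, and none of the limits (1)--(5) had been justified.

The method comes from the work of Pr\"uss, Saal and Simonett \cite{PSS} on the Stefan problem. They show that the summands of a boundary symbol cannot cancel, because their arguments are confined to suitable sectors. This gives maximal regularity uniformly in the parameters, and convergence follows. In our problem the contact law plays the role of their kinetic undercooling. The inertial, viscous and capillary terms lie in the right half plane. After integration over all frequencies, monotonicity places the contact term there as well, although it is nonlinear and may be multivalued. All further regularity is deduced from this one estimate. We also use three known devices: time translations for evolution inequalities \cite{Br,Sa}, a small gain of elliptic regularity in the spirit of Gr\"oger \cite{Gr}, and the recovery of $3/2$ derivatives of the interface from the momentum balance \cite{GT18}.

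\section{Maximal regularity}\label{sec2}

We first fix coordinates and function spaces. Lemma~\ref{geo}(a) provides area preserving coordinates $(x,y)\in\overline I\times(-b,b)$ near $\Gamma^\flat$, where $I=(x_1,x_2)$. The wall is given by $x=x_i$, and $y$ is arc length on it. For data near $(u^\flat,\Gamma^\flat)$ we have $\Gamma_0=\{y=h_0(x)\}$, with the liquid below. The arc $\{y=0\}$ splits $\Omega$ into two parts $G_\pm$, on which $\rho,\mu,\kappa$ now take their constant values. Put $G=\Omega$ in the two-phase case, $G=G_+$ in the one-phase case, and $\Sigma=\partial G\cap\partial\Omega$.

We write $\|\cdot\|_\nu$ for the norm of $H^\nu(G)$ or $H^\nu(I)$. Stream functions will lie in
\[
\V^\nu=\{\vp\in H^\nu(G):\vp|_\Sigma=0\},\qquad \nu\ge1 .
\]
The dual space is $\V^{-\nu}$, with norm $\|\cdot\|_{-\nu}$. We set
\begin{gather*}
N\vp=\partial_x\vp(\cdot,0),\qquad B\vp=(N\vp(x_1),N\vp(x_2)),\\
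\W=\{\vp\in\V^2:N\vp\in H^1(I)\},\qquad \W_0=\{\vp\in\W:B\vp=0\}.
\end{gather*}
The operator $N:\V^\nu\to H^{\nu-3/2}(I)$ is bounded for $\nu>3/2$, but $B$ is not bounded on $\V^2$. On bounded Lipschitz domains in $\R^d$ we have, see \cite{BH},
\begin{equation}\label{mult}
H^{\nu_1}\cdot H^{\nu_2}\hookrightarrow H^\nu\qquad\text{if }0\le\nu\le\min(\nu_1,\nu_2),\quad \nu<\nu_1+\nu_2-d/2 .
\end{equation}
Smooth functions operate on $H^\nu$ for $\nu>d/2$, and diffeomorphisms of class $H^{2+s}$ preserve $H^\nu$ for $0\le\nu\le2+s$. If $0\le\nu<1/2$, then $\rho$ and $\mu$ are multipliers on $H^\nu(G)$, and $\nabla$ maps $H^{1-\nu}(G)$ into $H^\nu(G)'$.

Let $\omega\in C_c^\infty(\R)$ be even with integral one, and let $\omega_0\in C_c^\infty(-b,b)$ equal one near zero. We extend a function $h$ from $I$ to $\R$ by a fixed reflection operator and set
\[
\bar h(x,y)=\omega_0(y)\int h(x-\eps_0y\xi)\,\omega(\xi)\,d\xi,\qquad \Phi_h(x,y)=(x,y+\bar h(x,y)).
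\]
Then $\|\bar h\|_{\nu+1/2}\le C\|h\|_\nu$ for $0\le\nu\le2$, and $|\partial_y\bar h|\le C(\|h\|_\infty+\eps_0\|\partial_xh\|_\infty)$. We choose the coordinates so that $\|h_0\|_\infty$ is small, and then choose $\eps_0$ small. For $h$ close to $h_0$ in $C^1$, the map $\Phi_h$, extended by the identity, is then a diffeomorphism of $\overline\Omega$.

Put
\[
\alpha=s_0/4,\qquad r=1/2+\alpha .
\]
A number $s\in(0,\alpha)$ will be fixed in the proof of Theorem~\ref{lin}, and after that a small number $\eta>0$. To handle large velocities we use a moving frame. By Lemma~\ref{geo}(b) there is a smooth solenoidal field $U$, tangent to the wall, whose speed along the wall near $p_i(0)$ is the constant $V_i^0:=V_i(0)$, and such that
\begin{equation}\label{psi0}
u_0=U+\nabla^\perp(\psi_0\circ\Phi_{h_0}^{-1}),\qquad \|\psi_0\|_{2+s}\le\eta,\qquad B\psi_0=0 .
\end{equation}
Here $\nabla^\perp=(-\partial_2,\partial_1)$. Let $X_\vt$ be the flow of $U$. We always take $T\le1$ so small that $\|X_\vt-\mathrm{id}\|_{C^{10}}\le\eta$ for $0\le\vt\le T$.

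\emph{No constant below depends on $T$, on the graphs $\beta_i$, or on the data in $\mathcal U$. Constants $C_*$ may depend on $U$ and $\eta$, and constants $C$ do not.} The letter $\gamma$ stands for a small positive exponent.

For a state $w=(\vt,\psi,h)$ we put
\begin{gather*}
\Theta=X_\vt\circ\Phi_h,\qquad J=\det\nabla\Theta,\qquad P=J^{-1}\nabla\Theta,\\
u_\psi=P\nabla^\perp\psi=\big(\nabla^\perp(\psi\circ\Theta^{-1})\big)\circ\Theta,\qquad \bar u=u_\psi+U\circ\Theta .
\end{gather*}
The state represents the pair
\begin{equation}\label{rep}
u=\bar u\circ\Theta^{-1},\qquad \Gamma=\Theta(\{y=0\}).
\end{equation}
In the one-phase case $\psi$ is extended to $\Omega$ as in Lemma~\ref{app}. Let $Z(x,y)$ be the image under $X_\vt$ of the point with coordinates $(x,y)$, and let $A(\vt,x,y,\xi)=\sigma|Z_x+\xi Z_y|$. Derivatives of $A$ are evaluated at $(\vt,x,h,\partial_xh)$. We define $\fz(w)=A_\xi$ and
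\begin{align*}
\langle\fm(w),\vp\rangle&=\int_G\rho J\,u_\psi\cdot u_\vp,\\
\langle\fa(w),\vp\rangle&=\int_G2\mu J\,D_\Theta\bar u:D_\Theta u_\vp-\int_G\rho J\,u_\psi\cdot\big[\dot P\nabla^\perp\vp+\nabla u_\vp(\nabla\Theta)^{-1}(\bar u-\dot\Theta)\big]\\
&\quad+\int_G\rho J\big[(\nabla U\circ\Theta)\bar u-\mathbf g\big]\cdot u_\vp+\int_\Sigma\kappa|\partial_\Sigma\Theta|\,\bar u\cdot u_\vp+\int_IA_y\,N\vp .
\end{align*}
Here $D_\Theta v$ is the symmetric part of $\nabla v(\nabla\Theta)^{-1}$. The dot denotes the derivative in the direction $\dot\vt=1$, $\dot h=N\psi$, so that $\fa$ is a function of the state alone. By \eqref{mult}, $\fa(w)\in\V^{-(2-s)}$ and $\fz(w)\in H^{1/2+s}(I)$ if $(\psi,h)\in\V^{2+s}\times H^{3/2+s}(I)$. The same holds with $s_0$ in place of $s$.

\begin{lemma}\label{equiv}
Let $(\psi,h)\in C([0,T];\V^{2+s}\times H^{3/2+s})$ start from $(\psi_0,h_0)$, with $h$ close to $h_0$, and put $w=(t,\psi,h)$. Suppose that the contact points stay in the part of the wall on which $X_t$ is a translation with speed $V_i^0$. Then \eqref{rep} solves \eqref{NS} if and only if there is $F\in L^2(0,T;\R^2)$ such that
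\begin{equation}\label{ref}
\left\{\begin{aligned}
&\frac d{dt}\langle\fm(w),\vp\rangle+\langle\fa(w),\vp\rangle+\int_I\fz(w)\,\partial_xN\vp+F\cdot B\vp=0\qquad(\vp\in\W),\\
&\partial_th=N\psi,\qquad F_i\in\beta_i(V_i^0+B_i\psi)\quad\text{a.e.}
\end{aligned}\right.
\end{equation}
In this case $F_i=-\sigma\cos\theta_i$ and $\partial_t\fm(w)\in L^\infty(0,T;\V^{-(2-s)})$.
\end{lemma}

\begin{proof}
The coordinates $Z$ preserve area. In them $u-U$ has the stream function $\chi=\psi\circ\Phi_h^{-1}$. Hence \eqref{kin} means $\partial_th=\partial_x[\chi(x,h(x))]=N\psi$. At the contact points we have $Z_y=e_i$ and $V_i=V_i^0+B_i\psi$.

Let $v=u_\vp\circ\Theta^{-1}$. On $\Gamma$ this field is $(N\vp)Z_y$ plus a multiple of $\bt$. Moreover $\fz=\sigma\bt\cdot Z_y$ and $A_y=\sigma\bt\cdot\partial_x[Z_y(x,h(x))]$. Therefore $\sigma\langle\partial_\Gamma\bt,v\rangle=\langle\partial_x\fz-A_y,N\vp\rangle$, and
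\begin{equation}\label{parts}
-\langle\partial_x\fz,N\vp\rangle=\int_I\fz\,\partial_xN\vp-\sigma\sum_i\cos\theta_i\,B_i\vp\qquad(\vp\in\W).
\end{equation}
By \eqref{kin} with $\zeta=U\cdot v$, we may replace $\rho u$ by $\rho(u-U)$ in \eqref{mom} if we subtract $\int\rho(u\cdot\nabla U)\cdot v$ on the right. By density the resulting identity extends to all solenoidal tangential $v\in L^2(H^1)\cap H^1(L^2)$. Each $\vp\in L^2(\V^2)\cap H^1(\V^1)$ gives such a field, and each smooth $v$ arises from such a $\vp$. A change of variables now shows that, given \eqref{kin}, identity \eqref{mom} is equivalent to
\begin{equation}\label{ref2}
\frac d{dt}\langle\fm(w),\vp\rangle+\langle\fa(w),\vp\rangle-\langle\partial_x\fz(w),N\vp\rangle=0\qquad(\vp\in\V^2).
\end{equation}
Together with \eqref{parts} this proves necessity and the bound for $\partial_t\fm$.

Conversely, test \eqref{ref} with the functions $\zeta_j^i$ of Lemma~\ref{app} and use \eqref{parts}. As $j\to\infty$, these functions tend to zero in $\V^{2-s}$, while $B\zeta^i_j$ is the $i$th unit vector. Hence $F_i=-\sigma\cos\theta_i$, and \eqref{ref2} follows because $\W$ is dense in $\V^2$. The contact law holds at every time, since $\beta_i$ is closed and $\theta_i,V_i$ are continuous.
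\end{proof}

We freeze the coefficients at $w_0=(0,\psi_0,h_0)$ and set
\[
m(\psi,\vp)=\int_G\rho J\,u_\psi\cdot u_\vp,\qquad a(\psi,\vp)=\int_G2\mu J\,D_\Theta u_\psi:D_\Theta u_\vp,\qquad c=A_{\xi\xi}.
\]
These do not depend on $U$. The form $m$ is coercive on $\V^1$. The form $a+m$ is coercive on $\V^2$, by Korn's inequality in the initial fluid domain. By \eqref{mult}, $a$ is bounded on $\V^{2+\nu}\times\V^{2-\nu}$ for $|\nu|\le s_0$. The function $c=\sigma|Z_x+\partial_xh_0Z_y|^{-3}$ is positive, and $c,1/c\in H^{1/2+s_0}(I)$. All these bounds are uniform for $\Gamma_0$ near $\Gamma^\flat$.

\subsection{Zero time traces}

In this subsection functions are defined on $(-\infty,T)$ and vanish for $t<0$. We write $v^\tau=v(\cdot-\tau)$ and, for a Hilbert space $H$,
\[
|v|_{0,H}=\|v\|_{L^2(-\infty,T;H)},\qquad |v|_{1/2,H}^2=\int_0^\infty|v-v^\tau|_{0,H}^2\,\frac{d\tau}{\tau^2}.
\]
Splitting the integral gives
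\begin{equation}\label{half}
|v|_0\le T^{1/2}|v|_{1/2},\qquad |v|_{1/2}^2\le C|v|_0\,|\partial_tv|_0 .
\end{equation}
Even reflection at $T$ yields an extension, supported in $[0,2T]$, whose norm in $H^{1/2}(\R;H)$ is at most $C|v|_{1/2}$. We also need the embeddings of the Nikol'ski\u\i\ spaces $B^\nu_{2,\infty}$ and $B^{\nu+1/2}_{2,\infty}$ on a half line; see \cite{Si}. If $1/2<\nu<1$ and $[\,\cdot\,]$ denotes H\"older seminorms, they read
\begin{align}
[v]_{\nu-1/2}&\le C\sup_\tau\tau^{-\nu}|v-v^\tau|_0,\label{B1}\\
[v]_\nu+\sup_\tau\tau^{1/2-\nu}|\partial_t(v-v^\tau)|_0&\le C\sup_\tau\tau^{-\nu}|v-v^\tau|_{1/2}.\label{B2}
\end{align}

For unknowns $Y=(\psi,h)$ and data $d=(f,g,z)$ we define spaces by the norms
\begin{align*}
\|Y\|_\EE&=|\psi|_{0,\V^2}+|\psi|_{1/2,\V^1}+|h|_{0,H^{3/2}}+|h|_{1/2,H^1},\\
\|d\|_\FF&=|f|_{0,\V^{-2}}+|g|_{1/2,\V^{-1}}+|z|_{0,H^{1/2}}+|z|_{1/2,L^2},\\
\|Y\|_{\EE^r}&=\sup_\tau\tau^{-r}\|Y-Y^\tau\|_\EE+\|\psi\|_{L^\infty(\V^{2+s})}+\|h\|_{L^\infty(H^{3/2+s})},\\
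\|d\|_{\FF^r}&=\sup_\tau\tau^{-r}\|d-d^\tau\|_\FF+\|f\|_{L^\infty(\V^{-(2-s)})}+\|z\|_{L^\infty(H^{1/2+s})}.
\end{align*}
It suffices to take the suprema over $0<\tau\le T$. A triple $d$ acts on $\vp\in\W$ by
\[
d[\vp]=\langle f,\vp\rangle+\frac d{dt}\langle g,\vp\rangle+\int_Iz\,\partial_xN\vp .
\]
The operator $LY=(a(\psi,\cdot),m(\psi,\cdot),c\,\partial_xh)$ is bounded from $\EE^r$ to $\FF^r$. The model problem is
\begin{equation}\label{model}
(LY)[\vp]+F\cdot B\vp=d[\vp]\quad(\vp\in\W),\qquad\partial_th=N\psi,\qquad V=\partial_t(h|_{\partial I}).
\end{equation}
By a solution we mean $Y\in\EE$ with $F,V\in L^2(0,T;\R^2)$. If $Y\in\EE^r$, then $V=B\psi$.

\begin{theorem}\label{lin}
There are $s\in(0,\alpha)$ and $C>0$ such that the following holds.
\begin{itemize}
\item[(a)] Every solution of \eqref{model} satisfies
\[
\|Y\|_\EE^2\le C\|d\|_\FF^2+C\int_0^T(F\cdot V)_-\,dt,
\]
where $(\,\cdot\,)_-\ge0$ is the negative part.
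\item[(b)] Let $\hat\beta_1,\hat\beta_2:\R\to\R$ be Lipschitz functions that vanish at $0$ and have slopes bounded below by a positive number. For each $d\in\FF^r$ there is a unique solution with $F_i=\hat\beta_i(V_i)$, and
\[
\|Y\|_{\EE^r}\le C\|d\|_{\FF^r}.
\]
The constant does not depend on $\hat\beta_1,\hat\beta_2$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\Re\lambda\ge1$ and $K=|\lambda|^{1/2}$. We complexify the spaces and keep the forms bilinear. The Laplace transform of \eqref{model} is
\begin{equation}\label{res}
\lambda m(\psi,\vp)+a(\psi,\vp)+\int_I(c\,\partial_xh-z)\,\partial_xN\vp+F\cdot B\vp=\langle f+\lambda g,\vp\rangle,
\end{equation}
where $\psi\in\W$, $h=N\psi/\lambda$ and $V=B\psi$. Put $q=c\,\partial_xh-z$ and
\begin{align*}
\mathcal E&=\|\psi\|_2+K\|\psi\|_1+\|h\|_{3/2}+K\|h\|_1,\\
\mathcal D&=\|f\|_{-2}+K\|g\|_{-1}+\|z\|_{1/2}+K\|z\|_0 .
\end{align*}
We claim that
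\begin{equation}\label{hidden}
\mathcal E\le C(\|\psi\|_2+\mathcal D).
\end{equation}
Only test functions in $\W_0$ will be used, so $F$ does not enter.

First take $\vp=Ek$, where $k\in C_c^\infty(I)$ and $E$ is the extension in Lemma~\ref{app}(a). Then
\[
\Big|\int_Iqk''\Big|\le C(\|\psi\|_2+K\|\psi\|_1+\mathcal D)\big(\|k\|_{H^{3/2}(\R)}+K\|k\|_{H^{1/2}(\R)}\big).
\]
As $h$ has mean value zero, Lemma~\ref{second} shows that $\mathcal E$ is finite and that
\[
\|h\|_{3/2}\le C(\|\psi\|_2+\mathcal D+K\|\psi\|_1+K\|h\|_1).
\]
Next, $K^2\|h\|_{1/2}=\|N\psi\|_{1/2}$, and so interpolation gives
\[
K^2\|h\|_1^2\le C\|\psi\|_2\,\mathcal E .
\]
Finally take $\vp=S_K\overline\psi$ from Lemma~\ref{app}(c). We have $K^2|m(\psi,\overline\psi-\vp)|\le CK\|\psi\|_1\|\psi\|_2$. By \eqref{res},
\[
K^2|m(\psi,\vp)|\le C\big(\|\psi\|_2+\|f\|_{-2}+K\|q\|_0\big)\|\psi\|_2+CK\|g\|_{-1}\,\mathcal E .
\]
Hence $K^2\|\psi\|_1^2\le C(\|\psi\|_2+\mathcal D)\mathcal E$. The three bounds and Young's inequality give \eqref{hidden}.

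(ii) Now take $\vp=\overline\psi$ in \eqref{res}. The three terms
\[
\lambda m(\psi,\overline\psi),\qquad a(\psi,\overline\psi),\qquad \lambda^{-1}\int_Ic\,|\partial_xN\psi|^2
\]
lie in the closed right half plane, so their real parts cannot cancel. The real parts of the first two together control $\|\psi\|_2^2$. The terms containing $f,g,z$ are bounded by $C\mathcal D\mathcal E$. With \eqref{hidden} we obtain
\begin{equation}\label{key}
C^{-1}\mathcal E^2+\Re(F\cdot\overline V)\le C\mathcal D^2 .
\end{equation}

(iii) Consider the linear law $F=\delta V-k$, where $\delta>0$ and $k$ is given. For each $\lambda$, the form in \eqref{res} is then coercive on $\W$. So \eqref{res} has a unique solution, which depends holomorphically on $\lambda$. By \eqref{key},
\[
\mathcal E^2+\delta|V|^2\le C(\mathcal D^2+\delta^{-1}|k|^2),\qquad\text{and}\qquad\delta|V|\le|k|\ \text{ if }d=0 .
\]
Extend $d\in\FF$ by reflection at $T$, and let $e^{-t}k\in L^2(\R_+)$. The theorems of Plancherel and Paley--Wiener give a solution of \eqref{model} on $\R$ that vanishes for $t<0$.

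For this linear law, solutions on $(-\infty,T)$ are unique. Indeed, let $d=0$ and $k=0$, and put $(\psi_1,h_1)=\int_0^t(\psi,h)$. Then $N\psi_1=h$, so $\psi_1(t)\in\W$ for almost every $t$. Integrate the equation in time and test it with $\psi_1(t)$. This shows that $m(\psi_1,\psi_1)+\int c|\partial_xh_1|^2$ is nonincreasing, hence zero.

(iv) Given a solution as in (a), solve the problem in (iii) with $\delta=1$ and $k=(V-F)1_{(0,T)}$. By uniqueness the result extends the given solution to $\R$, and it has $F=V$ for $t>T$. Thus
\[
\int_\R e^{-2t}F\cdot V\,dt\ge-\int_0^T(F\cdot V)_-\,dt .
\]
Integrating \eqref{key} over the line $\Re\lambda=1$ proves (a).

In the situation of (b), let the slopes of the $\hat\beta_i$ lie in $[\delta_0,\delta]$, with $\delta_0>0$. Given $V'$, let $V$ be obtained from (iii) with $k_i=\delta V'_i-\hat\beta_i(V'_i)$. The map $V'\mapsto V$ is a contraction in $L^2(\R_+,e^{-2t}dt)$ with constant $1-\delta_0/\delta$. This proves existence, and uniqueness follows from (a). The relation $F_i=\hat\beta_i(V_i)$ also holds for $t<0$, and therefore $(F-F^\tau)\cdot(V-V^\tau)\ge0$. Writing $\mathsf D=\|d\|_{\FF^r}$, we infer from (a) that
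\begin{equation}\label{nik}
\|Y-Y^\tau\|_\EE\le C\mathsf D\,\tau^r .
\end{equation}

(v) We use \eqref{nik} to bound the time derivatives in the equations. By \eqref{nik} and \eqref{B2}, the function $N\psi=\partial_th$ satisfies
\[
|N\psi-N\psi^\tau|_{0,H^{1/2}}\le C\mathsf D\tau^r,\qquad|N\psi-N\psi^\tau|_{0,H^1}\le C\mathsf D\tau^{r-1/2}.
\]
Interpolation gives the exponent $r-s>1/2$ in $H^{1/2+s}$. By \eqref{B1},
\begin{equation}\label{Npsi}
\sup_t\|N\psi(t)\|_{1/2+s}\le C\mathsf D .
\end{equation}

Put $M_\vp(t)=m(\psi(t),\vp)-\langle g(t),\vp\rangle$. By \eqref{B2} we have $[M_\vp]_r\le C\mathsf D\|\vp\|_1$. By \eqref{B1}, the functions $\psi$, $f$ and $q=c\,\partial_xh-z$ are $\alpha$-H\"older continuous in $\V^2$, $\V^{-2}$ and $H^{1/2}$, with norms at most $C\mathsf D$. For $\vp\in\W_0$ and every $t$ we thus have
\begin{equation}\label{pt}
\partial_tM_\vp+a(\psi,\vp)+\int_Iq\,\partial_xN\vp=\langle f,\vp\rangle .
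\end{equation}
If $\vp$ is also smooth, it follows that $[\partial_tM_\vp]_\alpha\le C\mathsf D\|\vp\|_{2+s}$. Comparison of $\partial_tM_\vp$ with the backward difference quotient of step $4^{-j}$ gives
\[
|\partial_tM_\vp|\le C\mathsf D\,2^{-2\alpha j}\big(2^j\|\vp\|_1+\|\vp\|_{2+s}\big).
\]
Now decompose an arbitrary $\vp\in\V^{2-s}$ as $\sum\vp_j$ by Lemma~\ref{app}(b), and apply this bound to $\vp_j$. Since $s<\alpha$,
\begin{equation}\label{Mt}
|\partial_tM_\vp|\le C\mathsf D\sum_j2^{-2(\alpha-s)j}\|\vp\|_{2-s}\le C\mathsf D\|\vp\|_{2-s}.
\end{equation}

(vi) The remaining argument is elliptic. We use \v Sne\u\i berg's theorem \cite{Sn}, in the quantitative form of \cite[Appendix~A]{ABES}. It concerns a bounded operator between two interpolation couples that is invertible between the complex interpolation spaces of one index in $(0,1)$. The operator is then invertible for all nearby indices. The range of these indices and the bounds for the inverses depend only on that index, on the norms at the end points, and on the norm of the given inverse.

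We apply the theorem to
\[
a+m:\V_0^{2+\nu}\to(\V_0^{2-\nu})',\qquad|\nu|\le s_0,\qquad \V_0^{\nu}:=\{\vp\in\V^\nu:\vp(\cdot,0)=0\}.
\]
These are interpolation scales by Lemma~\ref{app}(a), and the operator is invertible for $\nu=0$. We fix $s\in(0,\alpha)$ so that it is invertible for $\nu=s$.

For fixed $t$ put $\psi^\circ=\psi-E(\psi(\cdot,0))\in\V_0^2$. By \eqref{Npsi}, $\|\psi-\psi^\circ\|_{2+s}\le C\mathsf D$. For $\vp\in\V_0^2$ the integral in \eqref{pt} vanishes, and \eqref{Mt} gives
\[
|(a+m)(\psi^\circ,\vp)|\le C\mathsf D\|\vp\|_{2-s}.
\]
The problem with this right-hand side has a solution in $\V_0^{2+s}$, which equals $\psi^\circ$ by uniqueness in $\V_0^2$. Hence $\|\psi\|_{2+s}\le C\mathsf D$.

Finally, \eqref{pt} with $\vp=Ek$ gives $|\int qk''|\le C\mathsf D\|k\|_{H^{3/2-s}(\R)}$. By Lemma~\ref{second} with $K=1$, we have $\|q\|_{1/2+s}\le C\mathsf D$. Therefore $\|h\|_{3/2+s}\le C\mathsf D$.
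\end{proof}

\subsection{Inhomogeneous time traces}

We now reduce \eqref{ref} to the model problem. Put $F_i^0=-\sigma\cos\theta_i(0)$ and
\[
\hat\beta_i(V)=\beta_i(V_i^0+V)-F_i^0 .
\]
Then \eqref{comp} says that $0\in\hat\beta_i(0)$. By \eqref{parts}, the functional
\[
\langle\fe_0,\vp\rangle=\langle\fa(w_0),\vp\rangle+\int_I\fz(w_0)\,\partial_xN\vp+F^0\cdot B\vp
\]
contains no point evaluations, so $\|\fe_0\|_{-(2-s_0)}\le C_*$. Define the triple
\[
R(w)=(R_1,R_2,R_3)(w)=L(\psi-\psi_0,h-h_0)-(\fa,\fm,\fz)(w)+(\fa,\fm,\fz)(w_0).
\]
We extend $w$ by $w_0$ for $t<0$, so that $\vt=t_+$. With $\hat F=F-F^0$, the first equation and the contact law in \eqref{ref} become
\begin{equation}\label{ref3}
\big(L(\psi-\psi_0,h-h_0)\big)[\vp]+\hat F\cdot B\vp=R(w)[\vp]-1_{t>0}\langle\fe_0,\vp\rangle,\qquad\hat F_i\in\hat\beta_i(B_i\psi),
\end{equation}
on $(-\infty,T)$.

We call $w=(\vt,\psi,h)$ an \emph{admissible path} with constant $\Lambda$ if $w=w_0$ for $t\le0$, if $\vt=(t-\tau)_+$ for some $\tau\ge0$, and if
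\begin{gather}
h=h_0+\vt N\psi_0+\int_{-\infty}^tN(\psi-\psi_0),\label{path}\\
\sup_t\|\psi\|_{2+s}\le3\eta,\qquad\sup_t\|h-h_0\|_{3/2+s}\le3\eta,\qquad[\psi]_{(1+s)/2,\V^1}\le\Lambda .\notag
\end{gather}
If $w$ is admissible, then so is $w^\tau$.

\begin{proposition}\label{nonlin}
Let $w,w'$ be admissible paths and $(\tilde\vt,\tilde\psi,\tilde h)=w-w'$. Then
\begin{gather}
\|R(w)-R(w')\|_\FF\le(C\eta+C_*T^\gamma)\|(\tilde\psi,\tilde h)\|_\EE+C_*|\tilde\vt|_{1/2},\label{N1}\\
\sup_t\big(\|R_1(w)\|_{-(2-s)}+\|R_3(w)\|_{1/2+s}\big)\le C\eta^2+C_*T^\gamma .\label{N2}
\end{gather}
Here $C_*$ may also depend on $\Lambda$.
\end{proposition}

\begin{proof}
(i) A tilde denotes the difference of the values at $w$ and $w'$. Let $\nu\in\{0,s\}$ and $\eps=s/2$. We first show that at each time
\begin{equation}\label{ptw}
\begin{gathered}
\|\tilde R_1\|_{-(2-\nu)}+\|\tilde R_3\|_{1/2+\nu}\le C\eta\big(\|\tilde\psi\|_{2+\nu}+\|\tilde h\|_{3/2+\nu}\big)+C_*\ell,\\
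\ell:=|\tilde\vt|+\|\tilde\psi\|_{2+\nu-\eps}+\|\tilde h\|_{3/2+\nu-\eps}.
\end{gathered}
\end{equation}
Each coefficient $Q$ formed from $J$, $P$ and $(\nabla\Theta)^{-1}$ is a smooth function of the position and of $(\vt,\bar h,\nabla\bar h)$. It is bounded in $H^{1+s}$, and it differs there by at most $C\eta$ from its value at $w_0$. By the mean value theorem and \eqref{mult},
\[
\|\tilde Q\|_{\nu'}\le C\|\tilde h\|_{\nu'+1/2}+C_*|\tilde\vt|\qquad(0\le\nu'\le1+s).
\]
The same holds with $C_*$ in place of $C$ for coefficients that contain $U$ or a derivative with respect to $\vt$. Let $\|\vp\|_{2-\nu}\le1$, so that $\|u_\vp\|_{1-\nu}\le C$.

The viscous term has the form $\int\mu\,Q[\nabla\bar u,\nabla(P\nabla^\perp\vp)]$. If the difference falls on $Q$, we use $H^{1+\nu-\eps}\cdot H^s\hookrightarrow H^\nu$. If it falls on the factor $P$ in the test field, we use $H^{1+\nu-\eps}\cdot H^{1-\nu}\hookrightarrow H^{1-s}$ and $\nabla\bar u\in H^s$. Both contributions are at most $C_*\ell$. The difference of $\bar u$ is
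\[
P\nabla^\perp\tilde\psi+\tilde P\nabla^\perp\psi'+(U\circ\Theta-U\circ\Theta').
\]
The first summand contributes $a(\tilde\psi,\vp)$, which cancels in $\tilde R_1$, and an error of at most $C\eta\|\tilde\psi\|_{2+\nu}$. In $H^{1+\nu}$, the second summand is bounded by $C\eta\|\tilde P\|_{1+\nu}$ and the third by $C_*\ell$. The second summand is the reason for the moving frame: it is of highest order in $\tilde h$, and it is small because $\psi'$ is small.

The second integral in $\fa$ contains $\dot{\bar h}=\overline{N\psi}$, which is bounded in $H^{1+s}$. Its gradient occurs only in a term of the form $\int\rho\,Q[\nabla\psi,\nabla\dot{\bar h},\nabla\vp]$. If the difference falls on $\nabla\dot{\bar h}$, this term is at most $C\|\nabla\psi\|_\infty\|\tilde\psi\|_2\le C\eta\|\tilde\psi\|_2$. Otherwise we use H\"older's inequality with exponents $4,2,4$ and $H^{1/2}\hookrightarrow L^4$, and obtain $C_*\ell$.

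In all other bulk terms $\nabla u_\vp$ or $\nabla\vp$ is multiplied by $\rho$ and by factors that are bounded in $H^{1+s}$. The differences of these factors are at most $C_*\ell$ in $H^\nu$, and the difference of $u_\vp$ is treated as in the viscous term. For the wall integral we use the trace map $H^{3/4}(G)\to L^2(\Sigma)$, and for the last integral we use $\|\tilde A_y\|_0\le C_*(|\tilde\vt|+\|\tilde h\|_1)$. All these terms are at most $C_*\ell$.

Finally, the mean value theorem gives
\begin{equation}\label{R3}
\tilde R_3=b_1\partial_x\tilde h+b_2\tilde h+b_3\tilde\vt,\qquad\|b_1\|_{1/2+s}\le C\eta,\qquad\|(b_2,b_3)\|_{1/2+s}\le C_* .
\end{equation}
This proves \eqref{ptw}.

(ii) Take $\nu=s$ and $w'=w_0$ in \eqref{ptw}. The function $\psi$ is H\"older continuous in $\V^1$, and $h$ is Lipschitz in $H^{1/2+s}$. Interpolation gives $\ell\le C_*T^\gamma$, and \eqref{N2} follows. For $\nu=0$, interpolation and \eqref{half} give $|\ell|_0\le CT^\gamma\|(\tilde\psi,\tilde h)\|_\EE+|\tilde\vt|_{1/2}$. This proves the part of \eqref{N1} that concerns the norms $|\cdot|_0$.

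(iii) It remains to estimate the half derivatives. With $Q=JP^{\sf T}P$ we have
\[
\langle\tilde R_2,\vp\rangle=\int_G\rho\big[(Q(w_0)-Q(w))\nabla^\perp\tilde\psi-\tilde Q\,\nabla^\perp\psi'\big]\cdot\nabla^\perp\vp .
\]
By the mean value theorem, the bracket and the function in \eqref{R3} are sums of products $bv$ of two kinds. Either $v$ is one of $\nabla\tilde\psi$, $\bar{\tilde h}$, $\nabla\bar{\tilde h}$, $\partial_x\tilde h$, and $|b|\le C\eta$. Or $v$ is one of $\tilde h$, $\tilde\vt$, and $|b|\le C_*$.

The factors $b$ are smooth functions of $\vt,\bar h,\nabla\bar h,\nabla\psi$, or of $\vt,h,\partial_xh$, for the two paths. These arguments are bounded, and they are H\"older continuous in $L^2$ with exponent $(1+s)/2$. For $\partial_xh$ this follows by interpolation. With $p=2+s$, the factors $b$ are therefore H\"older continuous in $L^p$ with exponent $(1+s)/p>1/2$. Let $1/p+1/p^*=1/2$. We have
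\[
bv-(bv)^\tau=b(v-v^\tau)+(b-b^\tau)v^\tau,
\]
and $v^\tau=0$ for $\tau>T$. Consequently
\[
|bv|_{1/2,L^2}\le\|b\|_\infty|v|_{1/2,L^2}+C_*T^\gamma\|v\|_{L^2(L^{p^*})}.
\]
Both $H^1(G)$ and $H^{1/2}(I)$ embed into $L^{p^*}$. For $v=\tilde h$, we see from \eqref{path} and \eqref{half} that $|\tilde h|_{1/2,L^2}\le C|\tilde\vt|_{1/2}+CT^{1/2}|\tilde\psi|_{0,\V^2}$. This completes the proof of \eqref{N1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Suppose first that the $\hat\beta_i$ are functions as in Theorem~\ref{lin}(b). Let $Y_*$ and $d_*$ be given by Lemma~\ref{lift}. The set
\[
\mathbb B=\{Y=(\psi,h):\ \|Y\|_{\EE^r}\le\eta,\ \partial_th=N\psi\}
\]
is closed in $\EE$. For $Y\in\mathbb B$ put $w=(t_+,(\psi_0,h_0)+Y_*+Y)$. If $T$ is small, this path is admissible with $\Lambda\le C$, by \eqref{psi0} and \eqref{B2}. Let $\mathcal K(Y)$ be the solution given by Theorem~\ref{lin}(b) for the data
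\[
d=R(w)-LY_*-d_* .
\]
We have $R(w)^\tau=R(w^\tau)$, and \eqref{half} gives $|t_+-(t-\tau)_+|_{1/2}\le C\tau^{3/4}T^{1/4}$. Apply \eqref{N1} with $w'=w^\tau$, and use \eqref{N2}, Lemma~\ref{lift} and $r<3/4$. The result is
\[
\|\mathcal K(Y)\|_{\EE^r}\le C\eta^2+C_*T^\gamma .
\]
By Theorem~\ref{lin}(a), monotonicity and \eqref{N1},
\[
\|\mathcal K(Y)-\mathcal K(Y')\|_\EE\le(C\eta+C_*T^\gamma)\|Y-Y'\|_\EE .
\]
We choose $\eta$ with $C\eta\le1/4$, then $U$ and $\mathcal U$, and then $T$ with $C_*T^\gamma\le\eta/4$. We also take $T$ so small that the hypothesis of Lemma~\ref{equiv} on the contact points holds. This is possible because $|h-h_0|\le CT$. Now $\mathcal K$ is a contraction of $\mathbb B$. Its fixed point solves \eqref{ref3}, since $B\psi_0=B\psi_*=0$. Lemma~\ref{equiv}, applied with a slightly smaller $s$, shows that it yields a solution of \eqref{NS}. None of these choices depends on the $\beta_i$.

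(ii) Consider a sequence of solutions whose paths are admissible with a fixed $\Lambda$. Suppose that their data converge and that $\beta_i^n\to\beta_i$. By Lemma~\ref{geo}(b), the fields $U^n$ converge in $C^\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of $(\psi^n,h^n)$ converges in $C([0,T];\V^{2+s'}\times H^{3/2+s'})$ for every $s'<s$. The limit is admissible. It satisfies $\partial_th=N\psi$ and, by \eqref{mult}, equation \eqref{ref2}. Angles and speeds converge uniformly. Given a point $(V',F')$ of $\beta_i$, approximate it by points of $\beta_i^n$. Monotonicity gives in the limit
\[
(-\sigma\cos\theta_i(t)-F')(V_i(t)-V')\ge0 .
\]
Since $\beta_i$ is maximal, the contact law holds, and the limit solves \eqref{NS}.

For general $\beta_i$ we apply this with fixed data. We let $\hat\beta_i^n$ be the Yosida approximation of $\hat\beta_i$ with parameter $1/n$, plus the function $V/n$. These functions are as in Theorem~\ref{lin}(b), and they converge to $\hat\beta_i$ as graphs; see \cite{Br}. This proves existence.

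With $\mathbf r=Z(\cdot,h(\cdot))$, the pair $(u,\mathbf r)$ is bounded in $H^{1+s}\times H^{3/2+s}$ and H\"older continuous in $L^2$, uniformly in the laws. Also $|\partial_x\mathbf r|$ is bounded below. Interpolation gives \eqref{bound} with a smaller exponent, which is the number $s$ in the statement.

(iii) For uniqueness it suffices to show that two solutions which agree at some time agree shortly afterwards. We may take that time to be zero. Let $s_0$ be an exponent for which both solutions are continuous in $X^{s_0}$, and carry out the constructions above at their common initial value. By continuity, for small $T$ both solutions have the form \eqref{rep} and obey the two bounds by $3\eta$.

We check the H\"older condition. Write $\hat\psi=\psi(t)-\psi(t')$. By Lemma~\ref{equiv}, $\fm(w)$ is Lipschitz in $\V^{-(2-s)}$. The coefficient $JP^{\sf T}P$ is Lipschitz in $L^2$. Testing the difference of $\fm(w)$ at the two times with $\hat\psi$, and interpolating between $\V^1$ and $\V^{2+s}$, we find
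\[
\|\hat\psi\|_1^2\le C_*|t-t'|\,\|\hat\psi\|_{2-s}\le C_*|t-t'|\,\|\hat\psi\|_1^{2s/(1+s)}.
\]
Hence both paths $w,w'$ are admissible, and the difference $\tilde Y=(\tilde\psi,\tilde h)$ belongs to $\EE$. By \eqref{ref3} it solves \eqref{model} with data $R(w)-R(w')$. For small $T$, Theorem~\ref{lin}(a) and \eqref{N1} give
\begin{equation}\label{stab}
\|\tilde Y\|_\EE^2\le C\int_0^T\big((F-F')\cdot(V-V')\big)_-\,dt .
\end{equation}
The right-hand side vanishes by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
The solutions in Theorem~\ref{main} have admissible paths with a uniform $\Lambda$. By step (ii) above, every subsequence has a further subsequence that converges to a solution of the limit problem. That solution is unique, and so the whole sequence converges. Interpolation with the uniform bounds gives convergence of $(u^n,\mathbf r^n)$ in the stated norm. This proves (a).

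In (b), estimate \eqref{stab} holds on all of $[0,T]$, by the choice of $\eta$ and $T$ in step (i). The point $(V_i(t),F_i(t))$ lies within distance $\Delta$ of a point of $\beta_i'$. Monotonicity of $\beta_i'$ and \eqref{bound} give $(F-F')\cdot(V-V')\ge-C\Delta$. Thus $\|\tilde Y\|_\EE^2\le C\Delta$. Differentiating \eqref{rep} along the segment from $w'$ to $w$ shows that $\|u-u'\|_{L^2}$ and the distance of the interfaces are at most $C_*(\|\tilde\psi\|_1+\|\tilde h\|_{3/2})$. This proves (b).
\end{proof}

\section{Appendix}

We supply the coordinates, approximations and extensions used in Section~\ref{sec2}.

\begin{lemma}\label{geo}
(a) There are an interval $I$ and $b>0$ such that, for each $\eps>0$, there are smooth area and orientation preserving coordinates $(x,y)\in\overline I\times(-b,b)$ near $\Gamma^\flat$ with the following properties. The wall is $\{x\in\partial I\}$, and $y$ is arc length on it. The arc $\Gamma^\flat$ is the graph of a function in $H^{3/2+s_0}(I)$ of modulus at most $\eps$, with the liquid below.

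(b) For each $\eta>0$ there is a neighbourhood $\mathcal U$ such that all data in $\mathcal U$ admit a field $U$ as in \eqref{psi0}. Its wall speed is constant on two fixed arcs, and it is an affine function of $(V_1^0,V_2^0)$ with values in $C^\infty(\overline\Omega)$.
\end{lemma}

\begin{proof}
(a) Let $\varrho$ be the distance to the wall. Choose a smooth function $\xi_0$ with positive derivative along the $C^1$ arc $\Gamma^\flat$. By transversality, for small $\eps_1$ the set $\Gamma^\flat\cap\{\varrho\le\eps_1\}$ consists of two end pieces along which $\varrho$ has nonzero derivative. Let $f_1$ be smooth, equal to the identity near zero, with $f_1'>0$ on $[0,\eps_1)$, and constant afterwards. Let $f_2$ be smooth and nondecreasing, constant near the two end values of $\xi_0$, and such that $f_2'(\xi_0)>0$ on $\Gamma^\flat\cap\{\varrho\ge\eps_1/2\}$. Put
\[
\xi=f_1(\varrho)+f_2(\xi_0),\qquad\text{respectively}\qquad\xi=2f_1(\eps_1)-f_1(\varrho)+f_2(\xi_0),
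\]
near the first and the second half of the arc.

Then $\nabla^\perp\xi$ is transversal to $\Gamma^\flat$, and it is a unit tangent of the wall near the end points. Replacing $\xi$ by $-\xi$ if necessary, we may assume that it points out of the liquid. Its flow box around $\Gamma^\flat$ has a fixed positive width and contains smooth cross sections arbitrarily close to $\Gamma^\flat$. Take $x=\xi$, and let $y$ be the flow time from such a section. The Jacobian is $\nabla^\perp\xi\cdot\nabla y=1$.

(b) Approximate the stream function of $u^\flat$ in $H^{2+s}$ by a smooth function $\Psi$ that vanishes on the wall. Let $(x_i,y_i)$ be the contact points of $\Gamma^\flat$. Fix smooth stream functions $\Psi_i$ with wall speed one near the $i$th contact point and zero near the other. After adding small multiples of the $\Psi_i$, the wall speed $v_i(y)=\partial_x\Psi(x_i,y)$ agrees with that of $u^\flat$ at $y_i$. Now subtract $(x-x_i)(v_i(y)-v_i(y_i))$, cut off at distance $\eps$ from $(x_i,y_i)$. This correction is $O(\eps^{1-s})$ in $H^{2+s}$, and it makes the wall speed locally constant. For nearby data we again add small multiples of the $\Psi_i$. Then $U=\nabla^\perp\Psi$ has the required properties.
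\end{proof}

\begin{lemma}\label{app}
(a) There is a linear operator $E$ with $(Ek)(\cdot,0)=k$ that maps $\{k\in H^\nu(I):k|_{\partial I}=0\}$ boundedly into $\V^{\nu+1/2}$ for $1\le\nu<2$. It satisfies $\|Ek\|_1\le C\|k\|_{H^{1/2}(\R)}$ for $k\in C_c^\infty(I)$. The spaces $\V_0^\nu$, $3/2\le\nu<5/2$, form a complex interpolation scale.

(b) Let $\vp\in\V^{\nu_0}$, where either $1<\nu_0<2$, or $2<\nu_0<5/2$ and $B\vp=0$. Then $\vp=\sum_{j\ge0}\vp_j$ with smooth $\vp_j\in\W_0$ such that
\[
\|\vp_j\|_\nu\le C2^{j(\nu-\nu_0)}\|\vp\|_{\nu_0}\qquad(1\le\nu\le4).
\]

(c) For $K\ge1$ there is a linear map $S_K:\V^2\to\W_0$ such that
\[
\|S_K\vp\|_2+K\|\vp-S_K\vp\|_1+K^{-1}\|NS_K\vp\|_1\le C\|\vp\|_2 .
\]
\end{lemma}

\begin{proof}
For $1\le\nu<5/2$, the space $H^\nu\cap H_0^1(\Omega)$ is the domain of $(-\Delta_D)^{\nu/2}$, where $\Delta_D$ is the Dirichlet Laplacian. In the one-phase case $\V^\nu$ is a retract of this space, because a higher order reflection across $y=0$, followed by a cut-off in $y$, preserves the boundary condition. So the spaces $\V^\nu$ form an interpolation scale.

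For (a), extend $k$ oddly across both end points and periodically, and put
\[
Ek=\omega_0(y)\int k(x-y\xi)\,\omega(\xi)\,d\xi .
\]
This function vanishes on the wall, since $\omega$ is even. The bounds follow from Fourier series. The map $\vp\mapsto\vp-E(\vp(\cdot,0))$ projects $\V^\nu$ onto $\V_0^\nu$, which gives the last assertion.

Let $\Pi_j$ be the spectral projection of $(-\Delta_D)^{1/2}$ onto $[0,2^j]$, composed with extension and restriction in the one-phase case. Put $\Pi_{-1}=0$ and $\Delta_j=\Pi_j-\Pi_{j-1}$. For $1\le\nu_0<5/2$ and $1\le\nu\le4$, elliptic regularity and Agmon's inequality give
\begin{equation}\label{dyad}
2^{-j\nu}\|\Delta_j\vp\|_\nu+2^{-2j}|B\Delta_j\vp|\le Cc_j2^{-j\nu_0}\|\vp\|_{\nu_0},\qquad\sum_jc_j^2\le1 .
\end{equation}
Let $\omega_1$ be a cut-off function with small support that equals one near the origin, and put
\[
\zeta_j^i=(x-x_i)\,\omega_1\big(2^j(x-x_i),2^jy\big).
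\]
Then $B\zeta_j^i$ is the $i$th unit vector, $\|\zeta_j^i\|_\nu\le C2^{j(\nu-2)}$, and $\|N\zeta_j^i\|_1\le C2^{j/2}$.

In both cases of (b), \eqref{dyad} gives $|B\Pi_j\vp|\le C2^{j(2-\nu_0)}\|\vp\|_{\nu_0}$. We take for $\vp_j$ the successive differences of the functions $\Pi_j\vp-\sum_i(B_i\Pi_j\vp)\zeta_j^i$.

For (c), choose $n\ge1$ with $2^{n-1}\le K<2^n$. Now \eqref{dyad} only gives $|B\Pi_n\vp|\le Cn^{1/2}\|\vp\|_2$. To compensate for this loss we spread the correction over $n$ scales:
\[
S_K\vp=\Pi_n\vp-\sum_i(B_i\Pi_n\vp)\,\zeta^i,\qquad\zeta^i=\frac1n\sum_{j=n}^{2n-1}\zeta_j^i .
\]
At distance $\varrho$ from $(x_i,0)$ we have $|\nabla^2\zeta^i|\le Cn^{-1}/\max(\varrho,4^{-n})$, and $\zeta^i$ vanishes for $\varrho\ge C2^{-n}$. Hence $\|\zeta^i\|_2\le Cn^{-1/2}$. Also $\|\zeta^i\|_1\le Cn^{-1}2^{-n}$ and $\|N\zeta^i\|_1\le Cn^{-1}2^n$. Together with \eqref{dyad} and the boundedness of $\Pi_n$ on $\V^2$, this proves (c).
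\end{proof}

\begin{lemma}\label{second}
Let $q\in L^2(I)$, $0\le\nu<1/2$ and $K\ge1$. Suppose that
\[
\Big|\int_Iqk''\Big|\le A_0\big(\|k\|_{H^{3/2-\nu}(\R)}+K\|k\|_{H^{1/2-\nu}(\R)}\big)\qquad(k\in C_c^\infty(I)).
\]
Then $\|q\|_{1/2+\nu}\le C(A_0+K^{1/2+\nu}\|q\|_0)$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $q''$ is the restriction to $I$ of a sum of two distributions. Their norms are at most $A_0$ in $H^{\nu-3/2}(\R)$ and $KA_0$ in $H^{\nu-1/2}(\R)$. Integrating twice, we obtain $q=q_1+q_2$ with
\[
\|q_1\|_{1/2+\nu}\le CA_0,\qquad\|q_2\|_{3/2+\nu}\le C(KA_0+\|q\|_0),
\]
where the affine function of integration is included in $q_2$. Apply an extension operator and split at frequency $K$. In $H^{1/2+\nu}$, the low frequencies of $q$ are bounded by $CK^{1/2+\nu}\|q\|_0$. The high frequencies are bounded by $C\|q_1\|_{1/2+\nu}+CK^{-1}\|q_2\|_{3/2+\nu}$.
\end{proof}

\begin{lemma}\label{lift}
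There are $Y_*=(\psi_*,h_*)\in\EE^r$ and $d_*\in\FF^r$ such that
\[
\partial_th_*=N\psi_*+1_{t>0}N\psi_0,\qquad B\psi_*=0,\qquad d_*[\vp]=1_{t>0}\langle\fe_0,\vp\rangle,
\]
and $\|Y_*\|_{\EE^r}+\|d_*\|_{\FF^r}\le C_*T^\gamma$.
\end{lemma}

\begin{proof}
Write $\psi_0=\sum\vp_j$ by Lemma~\ref{app}(b) with $\nu_0=2+s_0$. Put $f_j=\fe_0\circ\Delta_j$ and $\chi_j(t)=1-\exp(-4^jt_+)$, and define
\[
Y_*=\sum_j\chi_j\,\big(-\vp_j,\ 4^{-j}N\vp_j\big),\qquad d_*=\sum_j\chi_j\,\big(f_j,\ 4^{-j}f_j,\ 0\big).
\]
The identities follow from $B\vp_j=0$ and $\chi_j+4^{-j}\partial_t\chi_j=1_{t>0}$.

Let $r_0=1/2+s_0/3$, so that $r<r_0<3/4$. By \eqref{half} and scaling,
\[
|\chi_j-\chi_j^\tau|_0+2^{-j}|\chi_j-\chi_j^\tau|_{1/2}\le C\tau^{r_0}2^{2js_0/3}.
\]
By Lemma~\ref{app}(b) and \eqref{dyad},
\begin{align*}
\|\vp_j\|_{2+\nu}+4^{-j}\|N\vp_j\|_{3/2+\nu}+\|f_j\|_{-(2-\nu)}&\le C_*2^{j(\nu-s_0)}\qquad(\nu=0,s),\\
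\|\vp_j\|_1+4^{-j}\|N\vp_j\|_1+4^{-j}\|f_j\|_{-1}&\le C_*2^{-j(1+s_0)} .
\end{align*}
Summation gives, for $\tau\le T$,
\[
\|Y_*-Y_*^\tau\|_\EE+\|d_*-d_*^\tau\|_\FF\le C_*\tau^{r_0}\le C_*T^{r_0-r}\tau^r .
\]
The supremum norms are at most $C_*\sum_j\min(1,4^jT)\,2^{j(s-s_0)}\le C_*T^{(s_0-s)/2}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} G. Alberti and A. DeSimone, \emph{Quasistatic evolution of sessile drops and contact angle hysteresis}, Arch. Ration. Mech. Anal. \textbf{202} (2011), 295--348.
\bibitem{ABES} P. Auscher, S. Bortz, M. Egert and O. Saari, \emph{Nonlocal self-improving properties: a functional analytic approach}, Tunis. J. Math. \textbf{1} (2019), 151--183.
\bibitem{BH} A. Behzadan and M. Holst, \emph{Multiplication in Sobolev spaces, revisited}, Ark. Mat. \textbf{59} (2021), 275--306.
\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
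\bibitem{DGO} A. DeSimone, N. Grunewald and F. Otto, \emph{A new model for contact angle hysteresis}, Netw. Heterog. Media \textbf{2} (2007), 211--225.
\bibitem{Du} E. B. Dussan V., \emph{On the spreading of liquids on solid surfaces: static and dynamic contact lines}, Annu. Rev. Fluid Mech. \textbf{11} (1979), 371--400.
\bibitem{FKB} M. Fricke, M. K\"ohne and D. Bothe, \emph{A kinematic evolution equation for the dynamic contact angle and some consequences}, Phys. D \textbf{394} (2019), 26--43.
\bibitem{GKLMS} M. V. Gnann, H. Kn\"upfer, K. M. Lam, N. Masmoudi and J. Sauer, \emph{Stokes flow in a wedge with a moving contact point: well-posedness with a fixed contact angle and Navier slip}, arXiv:2611.22008.
\bibitem{Gr} K. Gr\"oger, \emph{A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations}, Math. Ann. \textbf{283} (1989), 679--687.
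\bibitem{GT18} Y. Guo and I. Tice, \emph{Stability of contact lines in fluids: 2D Stokes flow}, Arch. Ration. Mech. Anal. \textbf{227} (2018), 767--854.
\bibitem{GT24} Y. Guo and I. Tice, \emph{Stability of contact lines in fluids: 2D Navier--Stokes flow}, J. Eur. Math. Soc. \textbf{26} (2024); arXiv:2010.15713.
\bibitem{GTWYZ} Y. Guo, I. Tice, L. Wu, X. Yang and Y. Zheng, \emph{Global well-posedness of contact lines: 2D Navier--Stokes flow}, arXiv:2407.17895.
\bibitem{GTY} Y. Guo, I. Tice and X. Yang, \emph{Asymptotic stability of capillary surfaces in three dimensions}, arXiv:2611.40143.
\bibitem{PSS} J. Pr\"uss, J. Saal and G. Simonett, \emph{Singular limits for the two-phase Stefan problem}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 5379--5405.
\bibitem{RE} W. Ren and W. E, \emph{Boundary conditions for the moving contact line problem}, Phys. Fluids \textbf{19} (2007), 022101.
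\bibitem{Sa} G. Savar\'e, \emph{Weak solutions and maximal regularity for abstract evolution inequalities}, Adv. Math. Sci. Appl. \textbf{6} (1996), 377--418.
\bibitem{Sch} B. Schweizer, \emph{A well-posed model for dynamic contact angles}, Nonlinear Anal. \textbf{43} (2001), 109--125.
\bibitem{Si} J. Simon, \emph{Sobolev, Besov and Nikolskii fractional spaces: imbeddings and comparisons for vector valued spaces on an interval}, Ann. Mat. Pura Appl. \textbf{157} (1990), 117--148.
\bibitem{Sn} I. Ja. \v Sne\u\i berg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. \textbf{9} (1974), 214--229.
\bibitem{TW} I. Tice and L. Wu, \emph{Dynamics and stability of sessile drops with contact points}, J. Differential Equations \textbf{272} (2021), 648--731.
\bibitem{Wa} K. Watanabe, \emph{Local well-posedness of incompressible viscous fluids in bounded cylinders with $90^\circ$-contact angle}, arXiv:2008.05617.
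\bibitem{Wi} M. Wilke, \emph{Rayleigh--Taylor instability for the two-phase Navier--Stokes equations with surface tension in cylindrical domains}, Habilitation thesis, Halle, 2013.
\bibitem{Ya} X. Yang, \emph{Global well-posedness of sessile drop problem: 2D Navier--Stokes flow}, arXiv:2606.22384.
\end{thebibliography}

\end{document}
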